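\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fr}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lin}{Lin}

\title{Linear Bounds for the Cartan--Karlhede Algorithm\\
and Singer's Theorem in Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

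\begin{document}
\maketitle

\begin{abstract}
The local equivalence problem for pseudo-Riemannian metrics is solved by comparing finitely many covariant derivatives of the curvature. In arbitrary signature, the known bounds on their number are quadratic in the dimension $n$. We show that the true growth is linear. In every signature $(p,q)$, the Cartan--Karlhede algorithm needs at most $3n-3$ derivatives, and a metric that is curvature homogeneous of order $2n-3$ is locally homogeneous. When $p,q\geq2$, Ricci-flat examples show that both bounds are sharp up to an additive constant. For torsion-free affine connections, the maximal order is $4n$ up to an additive constant.

\medskip
\noindent\emph{2020 Mathematics Subject Classification:} 53A55; 53B30; 53C30; 53B05
\end{abstract}

\section{Introduction}

Cartan's solution of the local equivalence problem for metrics,~\cite{Cartan}, consists of comparing the curvature tensor and its covariant derivatives in orthonormal frames. Each derivative that matters either produces a new invariant or normalizes part of the frame, so that $n(n+1)/2$ derivatives suffice in dimension $n$. Karlhede,~\cite{Karlhede}, turned the method into the algorithm now used to classify spacetimes. We write $c_{p,q}$ for the largest number of derivatives that the algorithm can require in signature $(p,q)$, where $p+q=n$. A related number comes from Singer's theorem,~\cite{Singer}, extended to all signatures by Podest\`a and Spiro,~\cite{PS}: a metric whose curvature and first $k$ derivatives look the same at all points is locally homogeneous once $k$ is large enough. We write $k_{p,q}$ for the least such $k$.

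Both numbers have been computed in a few cases. Milson and Pelavas showed that $c_{1,3}=7$ and $k_{1,3}=3$,~\cite{MP1,MP2}, and Milson and Wylleman that $c_{1,2}=5$,~\cite{MW}. In Riemannian signature, chains of subalgebras of $\so(n)$ are short, which leads to Gromov's linear bound for Singer's theorem,~\cite{Gromov}, and the homogeneous spaces of Meusers,~\cite{Meusers}, show that the number of derivatives is unbounded. Counting subalgebras cannot give a linear bound in general, since $\so(p,p)$ contains an abelian subalgebra of dimension $p(p-1)/2$. To our knowledge, the bounds available in arbitrary signature are still quadratic, such as $k_{p,q}\leq n(n-1)/2$,~\cite{DM,Pecastaing,PS}. In the other direction, the generalized plane waves of Gilkey and Nik\v{c}evi\'c,~\cite{GN}, give $k_{p,q}\geq\min(p,q)$. The rate of growth of $c_{p,q}$ and $k_{p,q}$ has thus remained open.

In this paper we prove that, in every signature and every dimension $n\geq2$,
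\begin{gather}\label{intro upper}
c_{p,q}\leq3n-3,\qquad k_{p,q}\leq2n-3,
\end{gather}
and that, when $p,q\geq2$,
\begin{gather}\label{intro lower}
c_{p,q}\geq3n-12,\qquad k_{p,q}\geq2n-10.
\end{gather}
This determines both numbers up to an additive constant whenever the signature is neither definite nor Lorentzian. In Lorentzian signature we obtain $2n-4\leq c_{1,n-1}\leq3n-3$. For torsion-free affine connections, where Cartan's count gives $n^2+n$, the maximal order lies between $4n-12$ and $4n-2$.

The isotropy that we track has an analogue in Valiquette's notion of a partial moving frame,~\cite{Valiquette}. When an action is not free, the isotropy is kept in the construction, and the recurrence relations show how it acts on the derivatives of the next order. We measure this residual isotropy by its action on a \emph{partial frame} of only two vectors. Each time the isotropy decreases, a new direction appears in the orbit of a generic pair of vectors, and this orbit has dimension $2n-3$. That two vectors see the whole curvature jet is a form of the classical jet isomorphism theorem. The closest earlier work is that of Jentsch,~\cite{Jentsch}, who used the latter theorem to bound the Singer invariant of a homogeneous space by the order of a linear Jacobi relation.

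The examples proving~\eqref{intro lower} are Walker metrics,~\cite{Walker}, on which a nilpotent group of coordinate changes is normalized one parameter at a time. This mechanism is already present in~\cite{GN}, where each additional order costs two dimensions. In our examples each additional dimension gains three orders for $c_{p,q}$, and two on average for $k_{p,q}$.

\begin{Remark}
We do not determine the additive constants, nor the leading coefficients in Lorentzian signature. In Riemannian signature,~\eqref{intro upper} does not improve on the bounds that follow from the compactness of the orthogonal group.
\end{Remark}

\begin{Remark}
Manifolds are connected and all objects are smooth. A tensor field \emph{vanishes to order $d$} at a point if its derivatives of order less than $d$ vanish there. Its \emph{leading term} is then the homogeneous part of degree $d$ of its Taylor series in the given coordinates.
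\end{Remark}

\section{Structure equations}\label{structure section}

Let $(M,g)$ be a pseudo-Riemannian manifold of signature $(p,q)$, and let $V=\R^{p,q}$ with inner product $\ip{\cdot}{\cdot}$. The bundle $\Fr\to M$ of orthonormal frames $\e\colon V\to T_oM$ carries the coframe formed by the tautological form $\theta$ and the Levi-Civita connection form $\omega$. We use it to identify $T_\e\Fr$ with $V\oplus\so(V)$. For $j\geq0$, let
\begin{gather*}
R_j\colon\ \Fr\to(V^*)^{\otimes(j+3)}\otimes V
\end{gather*}
give the components of $\nabla^jR$. We write its values as $R_j(a_1,\ldots,a_j;b,c)d$, with the last derivative taken in the direction $a_1$. The only non-constant structure functions of the coframe are the components of $R_0$. Their derivatives are governed by the \emph{recurrence relations}
\begin{gather}\label{recurrence}
dR_j=R_{j+1}(\theta,\ldots)-\omega\cdot R_j,
\end{gather}
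where the dot denotes the action of an endomorphism on tensors as a derivation.

\begin{Definition}
The $j^{\text{th}}$ \emph{isotropy algebra} and the $j^{\text{th}}$ space of \emph{Killing generators},~\cite{Nomizu}, at a frame $\e$ are
\begin{gather*}
\g_j=\{A\in\so(V):\ A\cdot R_i=0\text{ for }0\leq i\leq j\},\\
\K_j=\{(X,A)\in V\oplus\so(V):\ R_{i+1}(X,\ldots)=A\cdot R_i\text{ for }0\leq i\leq j\}.
\end{gather*}
We set $\g_{-1}=\so(V)$ and $\K_{-1}=V\oplus\so(V)$. A \emph{jump} of one of these decreasing chains is an index $j\geq0$ at which the $j^{\text{th}}$ space is smaller than the preceding one.
\end{Definition}

In the language of~\cite{Valiquette}, $\g_j$ is the Lie algebra of the group parameters that remain free once $R_0,\ldots,R_j$ have been normalized. By~\eqref{recurrence}, $\K_j$ is the kernel of the differential of the \emph{signature map} $(R_0,\ldots,R_j)$. We denote the rank of this map by $\varrho_j$, and set $\varrho_{-1}=0$. The projection $(X,A)\mapsto X$ gives an exact sequence
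\begin{gather}\label{exact}
0\longrightarrow\g_j\longrightarrow\K_j\longrightarrow V.
\end{gather}
The dimensions of all these spaces depend only on the base point of $\e$.

\section{Local equivalence}\label{equivalence section}

The results of this section are classical. We recall them to fix our conventions.

\subsection{The order of a metric}

\begin{Lemma}\label{stabilization}
Let $j\geq0$. If $\varrho_{j-1}$ and $\varrho_j$ are equal and constant on an open set, then $\varrho_i=\varrho_j$ on that set for all $i\geq j$.
\end{Lemma}

\begin{proof}
Locally, the components of $R_0,\ldots,R_j$ are functions of $\varrho_j$ independent components of $R_0,\ldots,R_{j-1}$. By~\eqref{recurrence}, the horizontal derivatives of the latter are components of $R_1,\ldots,R_j$. The algebra of functions of these independent components is therefore closed under horizontal differentiation, and so contains the components of every $R_i$.
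\end{proof}

A point is \emph{regular} if the ranks $\varrho_j$, $j\leq\dim\Fr$, are constant near it. Regular points form a dense open set. Two consecutive terms of $\varrho_{-1},\ldots,\varrho_{\dim\Fr}$ must agree, so Lemma~\ref{stabilization} shows that all the ranks are constant near a regular point.

\begin{Definition}
At a regular point, let $s\geq0$ be the least integer with $\varrho_s=\varrho_{s+1}$. The \emph{Cartan--Karlhede order} at the point is $s+1$. Its maximum over all metrics of signature $(p,q)$ and all regular points is denoted by $c_{p,q}$.
\end{Definition}

This is the number of derivatives that appear in Cartan's equivalence theorem,~\cite[Chapter~14]{Olver}.

\begin{Theorem}\label{Cartan theorem}
Let $\e$, $\overline\e$ be frames at regular points of two metrics, and suppose that $\varrho_s=\varrho_{s+1}$ at both. Assume that the signature maps $(R_0,\ldots,R_{s+1})$ take the same value at $\e$ and $\overline\e$, and that the images of small neighborhoods of $\e$ and $\overline\e$ define the same germ of submanifold at this value. Then there is a local isometry mapping $\e$ to $\overline\e$.
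\end{Theorem}

\subsection{Curvature homogeneity}

\begin{Definition}
A metric is \emph{$k$-curvature homogeneous} if the image of $(R_0,\ldots,R_k)$ is a single $\mathrm O(V)$-orbit. The least $k$ such that every $k$-curvature homogeneous metric of signature $(p,q)$ is locally homogeneous is denoted by $k_{p,q}$.
\end{Definition}

Orbits of real algebraic groups are embedded submanifolds. Hence, for a $k$-curvature homogeneous metric and $j\leq k$, the rank $\varrho_j$ is the dimension of the orbit:
\begin{gather}\label{homogeneous rank}
\varrho_j=\dim\so(V)-\dim\g_j.
\end{gather}
Equivalently, the last arrow in~\eqref{exact} is surjective. Singer's theorem follows.

\begin{Proposition}\label{Singer theorem}
Let $j\geq0$. A $j$-curvature homogeneous metric with $\g_{j-1}=\g_j$ is locally homogeneous.
\end{Proposition}

\begin{proof}
By~\eqref{homogeneous rank} and Lemma~\ref{stabilization}, all points are regular and $\varrho_{j-1}=\varrho_j$. Over any two points there are frames at which $(R_0,\ldots,R_j)$ takes the same value, and the image of a neighborhood of either frame is open in the orbit. If $j\geq1$, Theorem~\ref{Cartan theorem} applies with $s=j-1$. If $j=0$, then $R_0$ is locally constant and $R_1=0$, so the theorem applies with $s=0$.
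\end{proof}

\section{Partial frames}\label{partial section}

We now show that a decrease of the isotropy is always detected by a pair of vectors. The first step is the linear part of the jet isomorphism theorem, of which we include a short proof. Part~(i) will be used in Section~\ref{affine section}.

\begin{Lemma}\label{two vectors}
Let $v\mapsto\T_v$ be a homogeneous polynomial map from $V$ to $\Lambda^2V^*\otimes\mathfrak{gl}(V)$ such that the cyclic sums over $a,b,c$ of $\T(a,b)c$ and of $(\partial_a\T)(b,c)$ vanish. Then $\T=0$ in each of the following cases:
\begin{itemize}\itemsep=0pt
\item[{\rm(i)}] $\T_v(v,w)w=0$ for all $v,w$;
\item[{\rm(ii)}] $\T$ takes values in $\Lambda^2V^*\otimes\so(V)$, and $\ip{\T_v(v,w)w}{v}=0$ for all $v,w$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Cartan's formula, a closed two-form on $V$ with homogeneous polynomial coefficients is zero if its contraction with the Euler vector field is zero. The two-form $\T$ is closed, so it suffices to show that
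\begin{gather*}
\beta_v(a,c)=\T_v(v,a)c
\end{gather*}
vanishes. Consider also the $V$-valued two-form $\gamma_v(a,b)=\T_v(a,b)v$. It is closed, since $d\gamma(a,b,c)$ is the sum of the cyclic sums of $(\partial_a\T)(b,c)v$ and $\T(b,c)a$.

In both cases we have
\begin{gather}\label{Jacobi zero}
\T_v(v,a)v=0\qquad\text{for all }v,a.
\end{gather}
Indeed, in case~(i) the form $\beta_v$ is skew-symmetric, and $\beta_v(a,v)=-\beta_v(v,a)=0$. In case~(ii), $\T_v$ is an algebraic curvature tensor. The form $\ip{\T_v(v,a)b}{v}=-\ip{\T_v(v,a)v}{b}$ is then symmetric in $a,b$, and it vanishes on the diagonal.

Equation~\eqref{Jacobi zero} says that the contraction of $\gamma$ with the Euler field is zero, so $\gamma=0$. The first cyclic identity gives $\beta_v(a,c)-\beta_v(c,a)=-\gamma_v(a,c)$, so $\beta_v$ is symmetric. In case~(i) it is also skew-symmetric. In case~(ii), $\ip{\beta_v(a,c)}{d}$ is symmetric in $a,c$ and skew-symmetric in $c,d$. In either case $\beta=0$.
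\end{proof}

At a fixed frame, we introduce the polynomials
\begin{gather*}
F_j(v,w)=\ip{R_j(v,\ldots,v;v,w)w}{v}
\end{gather*}
on $V\oplus V$. For $A\in\so(V)$, let $AF_j$ denote the derivative of $F_j$ along the linear vector field $(v,w)\mapsto(Av,Aw)$. It is the negative of the polynomial obtained by substituting $A\cdot R_j$ for $R_j$.

\begin{Proposition}\label{detection}
If $A\in\g_{j-1}$ and $A\notin\g_j$, then $AF_i=0$ for $i<j$, and $AF_j$ is a non-zero polynomial.
\end{Proposition}

\begin{proof}
The first assertion is clear. Let $T=A\cdot R_j\neq0$. The action of $A$ commutes with permutations of the arguments and preserves the inner product. Hence $T$ inherits from $R_j$ the algebraic curvature symmetries and, when $j\geq1$, the second Bianchi identity in the arguments $a_j,b,c$.

Next, interchange two adjacent arguments among $a_1,\ldots,a_j$. By the Ricci identity and its covariant derivatives, $R_j$ changes by a universal sum of contractions of the tensors $R_i\otimes R_{j-2-i}$, with permuted arguments. Since $A$ acts as a derivation and annihilates all these factors, it annihilates the sum. Thus $T$ is symmetric in $a_1,\ldots,a_j$.

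It follows that $\T_v=T(v,\ldots,v;\cdot,\cdot)$ is non-zero and satisfies both cyclic identities of Lemma~\ref{two vectors}. By part~(ii) of that lemma, $AF_j=-\ip{\T_v(v,w)w}{v}$ is non-zero.
\end{proof}

\begin{Theorem}\label{jump theorem}
At every point of a pseudo-Riemannian manifold of dimension $n\geq2$, the chain $(\g_j)$ has at most $2n-3$ jumps, and the chain $(\K_j)$ has at most $3n-3$ jumps.
\end{Theorem}

\begin{proof}
Let $j_1<\cdots<j_d$ be jumps of $(\g_j)$, and choose $A_i\in\g_{j_i-1}\setminus\g_{j_i}$. By Proposition~\ref{detection}, there are linearly independent vectors $v$, $w$ at which none of the polynomials $A_iF_{j_i}$ vanishes. The $d\times d$ matrix with entries
\begin{gather*}
(A_iF_{j_l})(v,w)=dF_{j_l}\big|_{(v,w)}(A_iv,A_iw)
\end{gather*}
has zero entries for $l<i$ and non-zero entries on the diagonal. It is therefore invertible, and the $d$ vectors $(A_iv,A_iw)\in V\oplus V$ are linearly independent. They all lie in the subspace
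\begin{gather*}
\{(a,b):\ \ip{a}{v}=\ip{b}{w}=\ip{a}{w}+\ip{b}{v}=0\}.
\end{gather*}
Since $v$ and $w$ are independent, so are these three equations. Hence $d\leq2n-3$.

By~\eqref{exact}, a jump of $(\K_j)$ is either a jump of $(\g_j)$ or an index at which the image of $\K_j$ in $V$ decreases. The latter occurs at most $n$ times.
\end{proof}

\begin{Corollary}\label{upper bounds}
For all $p+q=n\geq2$, we have $c_{p,q}\leq3n-3$ and $k_{p,q}\leq2n-3$.
\end{Corollary}

\begin{proof}
Consider a regular point of order $s+1\geq2$. By Lemma~\ref{stabilization}, the indices $0,\ldots,s$ are all jumps of $(\K_j)$, so $s+1\leq3n-3$. Next, consider a $(2n-3)$-curvature homogeneous metric. One of the indices $j=0,\ldots,2n-3$ is not a jump of $(\g_j)$, and Proposition~\ref{Singer theorem} applies.
\end{proof}

\section{Metrics of high order}\label{examples section}

\subsection{Approximate Killing fields}

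To find a late jump we do not need to compute the derivatives of the curvature. It is enough to produce a vector field that preserves the metric to high order. For a symmetric two-tensor $h$ in given coordinates, let
\begin{gather*}
\Lin(h)_{abcd}=\partial_a\partial_ch_{bd}+\partial_b\partial_dh_{ac}-\partial_a\partial_dh_{bc}-\partial_b\partial_ch_{ad}.
\end{gather*}

\begin{Lemma}\label{leading term}
Suppose that $g'-g$ vanishes to order $d+2$ at $o$, with $d\geq0$ and leading term $h$. Then the tensors $\nabla^jR$ of $g$ and $g'$ agree at $o$ for $j<d$. For $j=d$, their difference at $o$ is linear in $h$, and it vanishes if and only if $\Lin(h)=0$.
\end{Lemma}

\begin{proof}
The tensor $\nabla^jR$ depends on the $(j+2)$-jet of the metric. The derivatives of order $j+2$ occur only through the partial derivatives of order $j$ of $\pm\frac12\Lin(g)$, with one index raised. Finally, $\Lin(h)$ is homogeneous of degree $d$, so it is determined by its derivatives of order $d$.
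\end{proof}

\begin{Lemma}\label{approximate}
Let $\xi$ be a vector field such that $\Lie_\xi g$ vanishes to order $d+2$ at $o$, with a leading term $h$ satisfying $\Lin(h)\neq0$. Then $d$ is a jump of $(\K_j)$ at $o$. If $o$ is regular, its Cartan--Karlhede order is at least $d+1$.
\end{Lemma}

\begin{proof}
By naturality, $\Lie_\xi\nabla^jR$ is the derivative at $t=0$ of the tensor $\nabla^jR$ of $g+t\Lie_\xi g$. By Lemma~\ref{leading term}, it vanishes at $o$ for $j<d$ and not for $j=d$. The endomorphism $A=(\nabla\xi)_o$ is skew-adjoint, and $\Lie_\xi T=\nabla_\xi T-A\cdot T$ at $o$ for every tensor field $T$. Hence $(\xi_o,A)\in\K_{d-1}\setminus\K_d$. The last assertion follows from Lemma~\ref{stabilization}.
\end{proof}

We will repeatedly use the following elementary fact. If $\mathcal W$ is the solution space of a linear ordinary differential equation of order $r$ with constant coefficients, then the elements of $\mathcal W$ realize every $(r-1)$-jet at every point.

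\begin{Example}\label{Lorentz example}
Let $n=m+2\geq3$, and consider on $\R^2\times\R^m$ the Lorentzian metric
\begin{gather*}
g=2\,du\,dU+\ip{dx}{dx}+G\,du^2,\qquad G=\exp\ip{\lambda(u)}{x},\qquad\lambda(u)=\big(e^u,e^{2u},\ldots,e^{mu}\big).
\end{gather*}
For functions $\varphi\colon\R\to\R^m$ and $\alpha\colon\R\to\R$, the vector field $\xi=\varphi(u)\,\partial_x+\big(\alpha(u)-\ip{\varphi'(u)}{x}\big)\partial_U$ satisfies
\begin{gather}\label{pp variation}
\Lie_\xi g=\big(\ip{\lambda}{\varphi}G-2\ip{\varphi''}{x}+2\alpha'\big)du^2.
\end{gather}
Fix a point with coordinates $u_0$, $x_0$, and put $G_0=G(u,x_0)$. As $\varphi_0$ ranges over the affine maps, $w=\ip{\lambda}{\varphi_0}$ ranges over the span of $e^{lu}$, $ue^{lu}$, $1\leq l\leq m$. We can thus arrange that $w=(u-u_0)^{2m-1}+\cdots$. Let $\varphi_1$ be the solution of $2\varphi_1''=wG_0\lambda$ with zero initial data at $u_0$. It vanishes to order $2m+1$. Take $\varphi=\varphi_0+\varphi_1$, and choose $\alpha$ so that~\eqref{pp variation} vanishes along $x=x_0$. The coefficient of $du^2$ becomes
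\begin{gather*}
w\big(G-G_0-G_0\ip{\lambda}{x-x_0}\big)+\ip{\lambda}{\varphi_1}(G-G_0).
\end{gather*}
Its leading term is a non-zero multiple of $(u-u_0)^{2m-1}\ip{\lambda(u_0)}{x-x_0}^2$. Lemma~\ref{approximate} applies with $d=2m-1$, and we conclude that $c_{1,n-1}\geq2m=2n-4$.
\end{Example}

\subsection{A family of Walker metrics}

From now on $p,q\geq2$. Let $E=\R^{p-2,q-2}$, of dimension $m=n-4$, and let $D$ be a product of two open intervals, with coordinates $y=(u,z)$. Given symmetric two-tensors $H$ and $h$ on $D$, with values in $E$ and $\R$ respectively, we consider on $D\times E\times\R^2$ the metric
\begin{gather}\label{Walker}
g_{H,h}=2\,du\,dU+2\,dz\,dZ+\ip{dx}{dx}+\ip{x}{H}+h
\end{gather}
of signature $(p,q)$. Order the three groups of variables as $y$, $x$, $(U,Z)$. In every non-zero Christoffel symbol, the upper index belongs to a later group than both lower indices, and the symbol depends only on groups preceding that of its upper index. Every term in the coordinate formula for the Ricci tensor therefore vanishes, and $g_{H,h}$ is Ricci-flat. When $D=\R^2$, the geodesic equations can be integrated group by group, and $g_{H,h}$ is complete.

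Two kinds of transformations preserve the family~\eqref{Walker}. A one-form $\alpha=\alpha_1\,du+\alpha_2\,dz$ on $D$ defines the shift $\Psi_\alpha\colon(U,Z)\mapsto(U+\alpha_1,Z+\alpha_2)$. An affine map $\varphi=\varphi_0+u\varphi_1+z\varphi_2$, with $\varphi_i\in E$, defines
\begin{gather*}
\Phi_\varphi\colon\quad x\mapsto x+\varphi,\qquad U\mapsto U-\ip{\varphi_1}{x+\tfrac12\varphi},\qquad Z\mapsto Z-\ip{\varphi_2}{x+\tfrac12\varphi}.
\end{gather*}
Direct substitution gives
\begin{gather}\label{moves}
\Psi_\alpha^*g_{H,h}=g_{H,h+\delta\alpha},\qquad\Phi_\varphi^*g_{H,h}=g_{H,h+\ip{\varphi}{H}},
\end{gather}
where $\delta\alpha=2\,du\,d\alpha_1+2\,dz\,d\alpha_2$. Modulo shifts, $h$ is measured by the single function
\begin{gather*}
\kappa(h)=\Lin(h)_{uzuz}=\partial_u^2h_{zz}+\partial_z^2h_{uu}-2\,\partial_u\partial_zh_{uz}.
\end{gather*}

\begin{Lemma}\label{Saint-Venant}
Let $y_0=(u_0,z_0)\in D$, and set $f(u,z)=\int_{u_0}^u(u-t)\,\kappa(h)(t,z)\,dt$. There is a one-form $\alpha$, with arbitrarily prescribed value at $y_0$, such that $h+\delta\alpha=f\,dz^2$. If $\kappa(h)$ vanishes to order $d$ at $y_0$, then $f$ vanishes to order $d+2$.
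\end{Lemma}

\begin{proof}
The tensor $h-f\,dz^2$ is annihilated by $\kappa$, as is every $\delta\alpha$. Its two diagonal components can be removed by integrating in $u$ and in $z$, respectively. The remaining component is annihilated by $\partial_u\partial_z$, so it is the sum of a function of $u$ and a function of $z$. It is removed by a form with $\alpha_1=\alpha_1(z)$ and $\alpha_2=\alpha_2(u)$. Adding a constant form does not change $\delta\alpha$. The last assertion is clear from the formula for $f$.
\end{proof}

The $3m$ parameters of $\varphi$ thus act on $\kappa(h)$ by adding $\kappa(\ip{\varphi}{H})$. For a general $H$, these are functions of two variables, and several parameters are normalized at each order. We choose $H$ so that they are, up to a common factor, functions of one variable.

\subsection{The Cartan--Karlhede order}

\begin{Theorem}\label{order example}
For $p,q\geq2$ and $n\geq5$, there is a complete analytic Ricci-flat metric of signature $(p,q)$ on $\R^n$ whose Cartan--Karlhede order is at least $3n-12$ at every regular point.
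\end{Theorem}

\begin{proof}
Let $D=\R^2$, and let $a,b\colon\R\to E$ have components $a_l=e^{lu}$ and $b_l=e^{-lu}$, $1\leq l\leq m$, in an orthonormal basis. Take $g=g_{H,0}$ with
\begin{gather*}
H=a(u)\,dz^2+\Big(z\,b(u)-\frac{z^2}{6}\,a''(u)\Big)du^2.
\end{gather*}
For $\varphi=\varphi_0+u\varphi_1+z\varphi_2$, we compute
\begin{gather*}
\partial_u^2\ip{\varphi}{H_{zz}}=\ip{\varphi_0+u\varphi_1}{a''}+z\ip{\varphi_2}{a''}+2\ip{\varphi_1}{a'},\\
\partial_z^2\ip{\varphi}{H_{uu}}=-\tfrac13\ip{\varphi_0+u\varphi_1}{a''}-z\ip{\varphi_2}{a''}+2\ip{\varphi_2}{b}.
\end{gather*}
The terms containing $z$ cancel, leaving
\begin{gather*}
\kappa(\ip{\varphi}{H})=\tfrac23\ip{\varphi_0+u\varphi_1}{a''}+2\ip{\varphi_1}{a'}+2\ip{\varphi_2}{b}.
\end{gather*}
As $\varphi$ varies, this function ranges over the span of $e^{lu}$, $ue^{lu}$, $e^{-lu}$, $1\leq l\leq m$. This span is the solution space of an equation of order $3m$ with constant coefficients.

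Fix a point of $\R^n$ lying over $(u_0,z_0)$, and choose $\varphi$ with $\kappa(\ip{\varphi}{H})=(u-u_0)^{3m-1}+\cdots$. Apply Lemma~\ref{Saint-Venant} to $\ip{\varphi}{H}$, and let $\xi$ be the derivative of $\Phi_{t\varphi}\circ\Psi_{t\alpha}$ at $t=0$. By~\eqref{moves},
\begin{gather*}
\Lie_\xi g=f(u)\,dz^2,\qquad f''=(u-u_0)^{3m-1}+\cdots,
\end{gather*}
and $f$ vanishes to order $3m+1$ at $u_0$. Lemma~\ref{approximate}, with $d=3m-1$, gives the bound $3m=3n-12$.
\end{proof}

\subsection{Curvature homogeneous metrics}

For Singer's theorem we need a group that acts transitively, so only the parameters $\varphi_1$ and $\varphi_2$ remain available for normalizations.

\begin{Theorem}\label{Singer example}
Let $p,q\geq2$, $n\geq6$, and $r=4\lfloor n/2\rfloor-8$. There is an analytic Ricci-flat metric of signature $(p,q)$ that is $(r-1)$-curvature homogeneous and not locally homogeneous. Consequently $k_{p,q}\geq r\geq2n-10$.
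\end{Theorem}

\begin{proof}
Group the vectors of an orthonormal basis of $E$ into pairs, omitting one if $m$ is odd. The resulting planes span a non-degenerate subspace $E'$ of dimension $r/2$. Let $\Omega\in\so(E)$ vanish on $(E')^\perp$ and act on the $l^{\text{th}}$ plane with eigenvalues $\pm\sqrt{-1}\,\varepsilon_l$ or $\pm\varepsilon_l$, according as the plane is definite or not. We take the $\varepsilon_l$ to be distinct numbers in $(0,1/2)$. Then $\Omega|_{E'}$ has simple spectrum, and so has a cyclic vector $\beta\in E'$. On the quadrant $D=\{u,z>0\}$, put
\begin{gather*}
\sigma=\log(z/u),\qquad\chi=e^{\sigma\Omega}\beta,\qquad H=\chi_{zz}\,dz^2-\chi_{uu}\,du^2.
\end{gather*}
We call $h$ \emph{admissible} if $\kappa(h)=u^{-3}\psi(\sigma)$ for some function $\psi$. Let $g_0=g_{H,0}$, and let $o$ be the point with $y=y_0=(1,1)$, $x=0$ and $U=Z=0$.

\medskip
\noindent\emph{Step 1: the action of $\varphi$.} For affine $\varphi$ the fourth derivatives of $\chi$ cancel, and
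\begin{gather*}
\kappa(\ip{\varphi}{H})=2\ip{\varphi_1}{\chi_{uzz}}-2\ip{\varphi_2}{\chi_{uuz}}.
\end{gather*}
From $\chi_{uz}=-(uz)^{-1}\Omega^2\chi$, we find that this equals $u^{-3}w(\sigma)$, where
\begin{gather*}
w(\sigma)=2e^{-2\sigma}\ip{\varphi_1}{(1-\Omega)\Omega^2e^{\sigma\Omega}\beta}-2e^{-\sigma}\ip{\varphi_2}{(1+\Omega)\Omega^2e^{\sigma\Omega}\beta}.
\end{gather*}
Let $P$ be the characteristic polynomial of $\Omega|_{E'}$. The operators $(1\pm\Omega)\Omega^2$ are invertible on $E'$, and $\beta$ is cyclic. Hence the two terms of $w$ range over the kernels of $P(\partial_\sigma+2)$ and $P(\partial_\sigma+1)$, respectively. These two polynomials are coprime, because the roots of $P$ have real parts in $(-1/2,1/2)$. Therefore $w$ ranges over the kernel of their product, which has order $r$. In particular, the $(r-1)$-jet of $w$ at $0$ can be prescribed, and it does not depend on $\varphi_0$.

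\medskip
\noindent\emph{Step 2: curvature homogeneity.} For $A,B>0$ and $c=\log(B/A)$, consider the map
\begin{gather*}
\tau\colon\ (u,z,x,U,Z)\mapsto\big(Au,Bz,e^{c\Omega}x,U/A,Z/B\big).
\end{gather*}
Since $\tau^*H=e^{c\Omega}H$, we have $\tau^*g_{H,h}=g_{H,\tau^*h}$. If $h$ is admissible, so is $\tau^*h$, with $\psi(\sigma)$ replaced by $A^{-1}B^2\psi(\sigma+c)$.

Now let $h$ be admissible and let $o'$ be any point. After pulling back by a map $\tau$, we may assume that $o'$ lies over $y_0$. By Step~1, choose $\varphi_1$, $\varphi_2$ so that $\psi+w$ vanishes to order $r$ at $0$. Then choose $\varphi_0$ so that $\varphi(y_0)$ is the $x$-coordinate of $o'$. Apply Lemma~\ref{Saint-Venant} to $h+\ip{\varphi}{H}$, with the value of $\alpha$ at $y_0$ chosen so that $\Phi_\varphi\circ\Psi_\alpha$ maps $o$ to $o'$. We obtain
\begin{gather*}
(\Phi_\varphi\circ\Psi_\alpha)^*g_{H,h}=g_0+f\,dz^2,
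\end{gather*}
where $f$ vanishes to order $r+2$ at $y_0$. By Lemma~\ref{leading term}, the tensors $R,\ldots,\nabla^{r-1}R$ of $g_{H,h}$ at $o'$ are isometric to those of $g_0$ at $o$. Thus $g_{H,h}$ is $(r-1)$-curvature homogeneous. When $h=0$, we may take $\varphi_1=\varphi_2=0$. This gives $f=0$, so $g_0$ is homogeneous.

\medskip
\noindent\emph{Step 3: failure of local homogeneity.} Let $N=3n-2$, and let $g=g_{H,h}$ with
\begin{gather*}
h=\Big(\int_1^u(u-t)\,t^{-3}\big(\log(z/t)\big)^N\,dt\Big)dz^2.
\end{gather*}
Then $\kappa(h)=u^{-3}\sigma^N$, so $h$ is admissible. By Lemma~\ref{leading term}, in a frame at $o$ the tensors $R_j$ of $g$ and $g_0$ agree for $j<N$ and differ for $j=N$. In particular, $\K_{N-2}(g)=\K_{N-2}(g_0)$. Every point of the homogeneous metric $g_0$ is regular, so Corollary~\ref{upper bounds} and Lemma~\ref{stabilization} give $\K_{N-2}(g_0)=\K_{N-1}(g_0)$.

Suppose that $g$ is locally homogeneous. By~\eqref{homogeneous rank}, every $X\in V$ extends to a pair $(X,A)\in\K_{N-1}(g)$. By the two equalities above, this pair also lies in $\K_{N-1}(g_0)$. Hence, for both metrics,
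\begin{gather*}
R_N(X,\ldots)=A\cdot R_{N-1}.
\end{gather*}
The right-hand sides agree, so the two tensors $R_N$ agree. This is a contradiction.
\end{proof}

\begin{Remark}
By Proposition~\ref{Singer theorem} applied to $g$, the indices $0,\ldots,r-1$ are all jumps of the isotropy chain that $g$ shares with $g_0$. The \emph{Singer invariant} of a homogeneous metric is the least $k$ with $\g_k=\g_{k+1}$. For $p,q\geq2$, its maximum therefore lies between $2n-11$ and $2n-4$.
\end{Remark}

Corollary~\ref{upper bounds} and Theorems~\ref{order example} and~\ref{Singer example} establish~\eqref{intro upper} and~\eqref{intro lower}. In the dimensions omitted by the two theorems, the corresponding lower bounds are trivial.

\section{Affine connections}\label{affine section}

Let $\nabla$ be a torsion-free connection on an $n$-dimensional manifold. Sections~\ref{structure section} and~\ref{equivalence section} apply without change once $\Fr$ is the bundle of all linear frames, $\so(V)$ is replaced by $\mathfrak{gl}(V)$, and isometries are replaced by affine maps. The affine version of Singer's theorem was studied by Opozda,~\cite{Opozda}. A partial frame now consists of two vectors and one covector.

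\begin{Theorem}
Let $n\geq2$. The Cartan--Karlhede order of a torsion-free connection is at most $4n-2$, and a $(3n-2)$-curvature homogeneous torsion-free connection is locally homogeneous. For $n\geq4$, there is an analytic torsion-free connection on $\R^n$ whose order is at least $4n-12$ at every regular point.
\end{Theorem}

\begin{proof}
Consider on $V\oplus V\oplus V^*$ the polynomials
\begin{gather*}
F_j(v,w,\lambda)=\lambda\big(R_j(v,\ldots,v;v,w)w\big).
\end{gather*}
The proof of Proposition~\ref{detection} applies to them, with part~(i) of Lemma~\ref{two vectors} in place of part~(ii). As in Theorem~\ref{jump theorem}, $d$ jumps of $(\g_j)$ give $d$ independent vectors $(A_iv,A_iw,-\lambda\circ A_i)$ at a generic triple. These vectors lie in the subspace
\begin{gather*}
\{(a,b,\mu):\ \lambda(a)+\mu(v)=\lambda(b)+\mu(w)=0\},
\end{gather*}
which has dimension $3n-2$ when $\lambda\neq0$. The two upper bounds now follow as in Corollary~\ref{upper bounds}.

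For the example, let $n=m+3$, with coordinates $(u,z,x,t)$ and $x\in\R^m$. Let $a,b,c\colon\R\to\R^m$ have components $a_l=e^{(m+l)u}$, $b_l=e^{lu}$ and $c_l=e^{-lu}$. We write the Christoffel symbols with a given upper index as a symmetric two-tensor, and set
\begin{gather*}
\Gamma^u=\Gamma^z=0,\qquad\Gamma^x=z\,a\,du^2,\\
\Gamma^t=\ip{x}{G}+2\ip{b}{dx}\,dz,\qquad\text{where}\qquad G=(zb''+c)\,du^2+4b'\,du\,dz.
\end{gather*}
Let $\varphi=\varphi_0+u\varphi_1+z\varphi_2$ and $\eta\in\R^m$, and let $f$ be a function of $(u,z)$. The vector field $\xi=\varphi\,\partial_x+(\ip{\eta}{x}+f)\,\partial_t$ satisfies $\Lie_\xi\nabla=(S+\operatorname{Hess}f)\otimes\partial_t$, where the Hessian is taken in the coordinates $(u,z)$ and
\begin{gather*}
S_{uu}=\ip{\varphi}{zb''+c}-z\ip{\eta}{a},\qquad S_{uz}=2\ip{\varphi}{b'}+\ip{\varphi_1}{b},\qquad S_{zz}=2\ip{\varphi_2}{b}.
\end{gather*}
We find that $\partial_uS_{zz}-\partial_zS_{uz}=0$, and that $\partial_uS_{uz}-\partial_zS_{uu}$ is the function
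\begin{gather*}
w(u)=\ip{\varphi_0+u\varphi_1}{b''}+3\ip{\varphi_1}{b'}-\ip{\varphi_2}{c}+\ip{\eta}{a}.
\end{gather*}
As $\varphi$ and $\eta$ vary, $w$ ranges over the solution space of an equation of order $4m$ with constant coefficients. Given a point over $(u_0,z_0)$, choose $w=(u-u_0)^{4m-1}+\cdots$. The tensor $S+(z-z_0)\,w\,du^2$ is a Hessian, by two applications of the Poincar\'e lemma. We may therefore choose $f$ so that
\begin{gather*}
\Lie_\xi\nabla=-(z-z_0)\,w\,du^2\otimes\partial_t.
\end{gather*}
This tensor vanishes to order $4m$ at the point. Now $\nabla^jR$ depends on the $(j+1)$-jet of $\Gamma$, and its terms of highest order are the derivatives of order $j$ of $\partial_a\Gamma^k_{bc}-\partial_b\Gamma^k_{ac}$. Hence $\Lie_\xi\nabla^jR$ vanishes at the point for $j<4m-1$, and does not vanish for $j=4m-1$. As in Lemma~\ref{approximate}, the index $4m-1$ is a jump of $(\K_j)$, and the order is at least $4m=4n-12$.
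\end{proof}

\end{document}
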